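\documentclass{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{assume}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Riemann-Roch spaces as Galois modules]{The Galois module structure of Riemann-Roch spaces via vector bundles on the quotient curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a faithful action of a finite group $G$ on a smooth projective geometrically irreducible curve $X$ over a perfect field $k$ of characteristic $p>0$, and a $G$-invariant divisor $E$ of degree greater than $2g(X)-2$. Bleher and Wood showed that if the Sylow $p$-subgroups of $G$ are cyclic, then the $G$-divisor class of $E$ and the ramification data of $X\to X/G$ determine the $kG$-module $\HH^0(X,\OO_X(E))$. We give a short proof of their theorem. For each $kG$-module $U$, the dimension of $\Hom_{kG}(U,\HH^0(X,\OO_X(E)))$ is the Euler characteristic of a vector bundle on $X/G$, and we read off the degree of this bundle from triangular matrices at the ramified points. The proof uses no induction theorem, no classification of indecomposable modules and no result on tame covers. It only requires that $E$ be non-special and that the wild inertia groups be cyclic. As an application, we recover the multiplicity formula of Bleher and Wood for $p$-hypo-elementary groups.
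\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Fix a perfect field $k$ of characteristic $p>0$ and a smooth projective geometrically irreducible curve $X$ over $k$, equipped with a faithful right action over $k$ of a finite group $G$. We write $\gamma:X\to Z=X/G$ for the quotient morphism, and $g(X)$ and $g(Z)$ for the two genera. Each $G$-invariant Weil divisor $E=\sum_x e_x\,x$ on $X$ gives a left $kG$-module $\HH^0(X,\OO_X(E))$. The spaces $\HH^0(X,\Omega_X^{\otimes m})$ of holomorphic poly-differentials are examples. The question of how such modules break up into indecomposable summands goes back to Hecke \cite{Hecke1928} and to Chevalley and Weil \cite{ChevalleyWeil1934}, who worked in characteristic $0$.

When $p$ divides $\#G$, the composition factors of a module no longer determine it. Answers are known for tamely and weakly ramified covers \cite{Kani1986,Nakajima1986,Kock2004} and for cyclic groups \cite{ValentiniMadan1981,Borne2006}, among other cases.

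Two articles on groups with cyclic Sylow $p$-subgroups form our starting point. For such groups, Bleher, Chinburg and Kontogeorgis \cite{BCK2020} described $\HH^0(X,\Omega_X)$, and Bleher and Wood \cite{BleherWood2023} described $\HH^0(X,\OO_X(E))$ when $\deg(E)>2g(X)-2$. Both proofs pass to $p$-hypo-elementary subgroups by Conlon's induction theorem, filter a sheaf along the wild part of the cover, and apply the theory of tame covers to the graded pieces. Conlon's theorem is also used in the later work on de Rham and crystalline cohomology \cite{GarnekKontogeorgis2025,Garnek2026}. Our aim is a direct proof of the main theorem of \cite{BleherWood2023} that treats $G$ all at once.

For a closed point $x\in X$ and $i\ge 0$, the lower ramification group $G_{x,i}$ consists of the elements of $G$ that fix $x$ and induce the identity on $\OO_{X,x}/\mm_{X,x}^{i+1}$. The fundamental character $\theta_x:G_{x,0}\to k(x)^*$ describes the action on $\mm_{X,x}/\mm_{X,x}^2$. By the \emph{ramification data} of $\gamma$ we mean the residue fields $k(x)$, the groups $G_{x,i}$ and the characters $\theta_x$ at the ramified points, i.e.\ at those with $G_{x,0}\neq 1$. Our main result is the following.

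\begin{theorem}
\label{thm:main}
Suppose that all wild inertia groups $G_{x,1}$ are cyclic, and let $E=\sum_x e_x\,x$ be a $G$-invariant Weil divisor with $\HH^1(X,\OO_X(E))=0$. Then the isomorphism class of the $kG$-module $\HH^0(X,\OO_X(E))$ depends only on $g(Z)$, the ramification data of $\gamma$, the degree of $E$, and the residues $e_x \bmod \#G_{x,0}$ at the ramified points.
\end{theorem}

This contains \cite[Thm. 1.1]{BleherWood2023}. Indeed, the $p$-groups $G_{x,1}$ are cyclic if the Sylow $p$-subgroups of $G$ are, and $\deg(E)>2g(X)-2$ forces $\HH^1(X,\OO_X(E))=0$. The divisor of a $G$-invariant function has degree $0$, and its coefficient at $x$ is divisible by $\#G_{x,0}$. So the degree and the residues above depend only on the $G$-divisor class of $E$, which is its class modulo such divisors. The genus $g(Z)$ is an input in \cite{BleherWood2023} as well; see Equation (1.3) there.

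For poly-differentials we obtain \cite[Cor. 1.2]{BleherWood2023}, in a form that does not mention the canonical class of $Z$.

\begin{corollary}
\label{cor:poly}
Suppose that all $G_{x,1}$ are cyclic, that $g(X)\ge 2$ and that $m>1$. Then the isomorphism class of the $kG$-module $\HH^0(X,\Omega_X^{\otimes m})$ depends only on $m$, $g(Z)$ and the ramification data of $\gamma$.
\end{corollary}

Theorem \ref{thm:main} comes from a formula of Chevalley-Weil type, for which we now set up notation. The letters $U$, $V$, $M$, $N$ always denote modules of finite $k$-dimension.

\begin{assume}
\label{ass:main}
The field $k$ is algebraically closed, all groups $G_{x,1}$ are cyclic, and $E=\sum_x e_x\,x$ is a $G$-invariant Weil divisor with $\HH^1(X,\OO_X(E))=0$.
\end{assume}

\begin{nota}
\label{not:main}
Under Assumption \ref{ass:main}, let $x\in X$ be a closed point.
\begin{enumerate}
\item[(a)] Put $G_x=G_{x,0}$ and $P_x=G_{x,1}$, and write $\#P_x=p^{n_x}$ and $\#G_x=p^{n_x}c_x$. By \cite[\S IV.2]{Serre1968}, $c_x$ is prime to $p$, the kernel of $\theta_x$ is $P_x$, and $G_{x,i}/G_{x,i+1}$ is killed by $p$ for $i\ge 1$. Hence there are exactly $n_x$ integers $i\ge 1$ with $G_{x,i}\ne G_{x,i+1}$. We call these the jumps, and denote them by $i_1(x)<\cdots<i_{n_x}(x)$.
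\item[(b)] For $0\le j<p^{n_x}$, write $j=\sum_{\nu=1}^{n_x}a_\nu\,p^{\nu-1}$ with $0\le a_\nu<p$, and put
$$w_x(j)=\sum_{\nu=1}^{n_x}a_\nu\,p^{n_x-\nu}\,i_\nu(x).$$
\item[(c)] For a character $\psi:G_x/P_x\to k^*$, let $r_x(j,\psi)$ be the least integer $r$ such that
$$r\ge w_x(j),\qquad r\equiv e_x \bmod p^{n_x},\qquad \theta_x^{\,r-e_x}=\psi.$$
The last two conditions single out one residue class modulo $\#G_x$. The number $r_x(j,\psi)$ depends on $e_x$ only modulo $\#G_x$, and it is $0$ if $x$ is unramified.
\item[(d)] Let $J_x$ be the augmentation ideal of $kP_x$. If $U$ is a $kG_x$-module, each layer $J_x^jU/J_x^{j+1}U$ is a direct sum of characters of $G_x/P_x$. Let $m_x(U;j,\psi)$ be the multiplicity of $\psi$ in this layer, and put
$$\delta_x(U)=\sum_{j=0}^{p^{n_x}-1}\sum_{\psi} m_x(U;j,\psi)\,r_x(j,\psi).$$
\end{enumerate}
\end{nota}

\begin{theorem}
\label{thm:formula}
Under Assumption $\ref{ass:main}$, every $kG$-module $U$ satisfies
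\begin{equation}
\label{eq:formula}
\dim_k\Hom_{kG}\bigl(U,\HH^0(X,\OO_X(E))\bigr)=\left(1-g(Z)+\frac{\deg(E)}{\#G}\right)\dim_kU-\frac{1}{\#G}\sum_{x\in X}\delta_x(U).
\end{equation}
\end{theorem}

The proofs use the Riemann-Roch theorem for vector bundles, the normal basis theorem, the Krull-Schmidt theorem, and basic facts on ramification groups from \cite[Chap. IV]{Serre1968}. They depart from \cite{BleherWood2023} in three ways.

\begin{enumerate}
\item[(A)] A module $M$ is determined by the numbers $\dim_k\Hom_{kG}(U,M)$, over any field and for any $G$. This elementary fact takes the place of Conlon's theorem, of the classification of modules for $p$-hypo-elementary groups, and of the descent from $\overline{k}$ to $k$.
\item[(B)] The cohomology vanishing we need follows by embedding $U$ in a free module, and involves no information about ramification. It replaces the degree estimate and the dimension count in \cite[Prop. 2.2(ii) and Lemma 2.3]{BleherWood2023}.
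\item[(C)] One local determinant accounts for the wild and the tame ramification together. So we need no intermediate curve, no Brauer characters, and none of the results of \cite{Nakajima1986,Kock2004}.
\end{enumerate}

Several of the ingredients have a history. The fact in (A) is a theorem of Auslander \cite{Auslander1982}, and the proof we include is that of Bongartz \cite{Bongartz1989}. The idea of studying a $G$-sheaf through the sheaves of homomorphisms from all modules $U$, and through their Euler characteristics on the quotient, is Borne's \cite{Borne2006}. He obtained explicit formulas for cyclic groups by a recursion to groups of order $p$, and Lemma \ref{lem:local} uses a recursion of the same kind. That lemma is a form of the computation with Artin-Schreier generators found in \cite{ValentiniMadan1981}, \cite[Prop. 4.1]{BCK2020} and \cite{TannoYasuda2020}. When $e_x=0$, the number $\delta_x(U)/\#G_x$ is, up to duality conventions, the $\mathbf{v}$-function of the wild McKay correspondence \cite{WoodYasuda2015}. Tanno and Yasuda \cite[\S3]{TannoYasuda2020} evaluated this function for cyclic $p$-groups by means of a triangular matrix, and Proposition \ref{prop:det} adapts their method; see also \cite{TavernierYasuda2026} for metacyclic groups. What we contribute is the combination of these ideas with (B) into a short proof for general $G$.

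Here is the plan of the paper. The complete proofs of Theorems \ref{thm:main} and \ref{thm:formula} and of Corollary \ref{cor:poly} are in \S\ref{s:proof}. In \S\ref{s:hypo}, which is not needed for these, we deduce the explicit multiplicities of \cite[Thm. 1.6]{BleherWood2023}.


\section{Proof of Theorems \ref{thm:main} and \ref{thm:formula}, and Corollary \ref{cor:poly}}
\label{s:proof}

We work under Assumption \ref{ass:main} until Theorem \ref{thm:formula} has been proved. Put $\mathcal{E}=\gamma_*\OO_X(E)$. For a $kG$-module $U$ with $k$-dual $U^*$, define a sheaf on $Z$ by
$$\FF_U=\mathcal{H}om_{kG}(U,\mathcal{E})=(U^*\otimes_k\mathcal{E})^G.$$
It is a coherent subsheaf of a vector bundle on a smooth curve, so it is a vector bundle. Its space of global sections is $\Hom_{kG}(U,\HH^0(X,\OO_X(E)))$.

\begin{proposition}
\label{prop:vanish}
The bundle $\FF_U$ has rank $d=\dim_kU$, and $\HH^1(Z,\FF_U)=0$.
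\end{proposition}

\begin{proof}
The normal basis theorem gives $k(X)\cong k(Z)\otimes_k kG$. Since $\Hom_{kG}(U,kG)\cong U^*$, the generic stalk $\Hom_{kG}(U,k(X))$ of $\FF_U$ is isomorphic to $k(Z)\otimes_kU^*$, naturally in $U$. In particular, the rank is $d$.

Embed $U$ in the free module $\Hom_k(kG,U)\cong(kG)^d$. Restriction to $U$ gives a map $\mathcal{E}^d=\FF_{(kG)^d}\to\FF_U$. By the previous paragraph, this map is surjective at the generic point. Its kernel has no $\HH^2$, and its cokernel has finite support and so has no $\HH^1$. Therefore $\HH^1(Z,\FF_U)$ is a quotient of $\HH^1(Z,\mathcal{E})^d=\HH^1(X,\OO_X(E))^d=0$.
\end{proof}

It remains to find the degree of $\FF_U$, which is a local problem. Fix a closed point $x\in X$, and drop the subscript $x$ from $P_x$, $n_x$, $c_x$, $e_x$, $\theta_x$, $i_\nu(x)$, $w_x$ and $r_x$. Let $L=k((t))$ be the fraction field of $\widehat{\OO}_{X,x}$, with normalized valuation $v$. For $s\in\mathbb{Z}$, put $\mm^s=\{f\in L: v(f)\ge s\}$. Choose a generator $\sigma$ of $P$, and put $\Delta=\sigma-1$.

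\begin{lemma}
\label{lem:local}
For $0\le j<p^n$ and $s\in\mathbb{Z}$, we have $\Delta^j(\mm^s)\cap L^P=\mm^{s+w(j)}\cap L^P$.
\end{lemma}

\begin{proof}
The statement concerns only a cyclic group $P$ of $k$-automorphisms of $k((t))$ of order $p^n$. We use induction on $n$, the case $n=0$ being trivial. For $n\ge 1$, put
$$\tau=\sigma^{p^{n-1}},\qquad D=\tau-1=\Delta^{p^{n-1}},\qquad L'=L^{\langle\tau\rangle},\qquad i=i_n.$$
Then $\tau(t)=t(1+\alpha t^i+\cdots)$ with $\alpha\in k^*$, so $D(t^h)=h\alpha\, t^{h+i}+\cdots$ for all $h\in\mathbb{Z}$. Hence
\begin{equation}
\label{eq:raise}
v(Df)\ge v(f)+i,\quad\mbox{with equality if $p\nmid v(f)$.}
\end{equation}
By the additive form of Hilbert's Theorem 90, there exists $y\in L$ with $Dy=1$. Every such $y$ has $v(y)\le -i$, so we can choose one of maximal valuation. If $p$ divided $v(y)$, we could increase $v(y)$ by subtracting an element of $L'$ with the same leading term. Thus $p\nmid v(y)$, and $v(y)=-i$ by (\ref{eq:raise}). For $0\le a<p$ and $f\in L'$, we have $D^a(fy^a/a!)=f$. Together with (\ref{eq:raise}), this shows that
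\begin{equation}
\label{eq:onestep}
D^a(\mm^s)\cap L'=\mm^{s+ai}\cap L'.
\end{equation}

Now write $j=j'+ap^{n-1}$ with $0\le j'<p^{n-1}$, so that $\Delta^j=\Delta^{j'}D^a$. If $f\in L$ and $\Delta^{j'}f\in L^P$, then $\Delta^{j'+1}f=0$. Hence $Df=0$, which means that $f\in L'$. So (\ref{eq:onestep}) gives
$$\Delta^j(\mm^s)\cap L^P=\Delta^{j'}(\mm^{s+ai}\cap L')\cap L^P.$$
The group $\langle\tau\rangle$ is the last non-trivial ramification group of $P$. By \cite[\S IV.1, Cor. to Prop. 3]{Serre1968}, the lower ramification groups of $P/\langle\tau\rangle$ acting on $L'$ are therefore the images of those of $P$, so its jumps are $i_1,\ldots,i_{n-1}$. Let $w'$ be the function formed from these jumps as in Notation \ref{not:main}(b). The normalized valuation of $L'$ is $v/p$, so by induction the right-hand side above equals $\mm^{s+ai+p\,w'(j')}\cap L^P$. Finally, $ai+p\,w'(j')=w(j)$.
\end{proof}

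Let $z=\gamma(x)$, and let $R=\widehat{\OO}_{Z,z}$, which is the ring of $G_x$-invariants in $\widehat{\OO}_{X,x}$.

\begin{proposition}
\label{prop:det}
Let $U$ be a $kG_x$-module of dimension $d$, and put $\Lambda=\Hom_{kG_x}(U,\mm^{-e})$. There are a $k$-basis $u_1,\ldots,u_d$ of $U$ and an $R$-basis $\varphi_1,\ldots,\varphi_d$ of $\Lambda$ such that the matrix $(\varphi_a(u_b))$ is triangular and its determinant has valuation $\delta_x(U)-de$.
\end{proposition}

\begin{proof}
Put $U_j=\Delta^jU=J_x^jU$, and let $\Lambda_j\subseteq\Lambda$ consist of the maps that vanish on $U_j$. Then $\Lambda_0=0$ and $\Lambda_{p^n}=\Lambda$. For $0\le j<p^n$, put $\mathfrak{a}_j=\mm^{w(j)-e}\cap L^P$. By Lemma \ref{lem:local}, each element of $\Lambda_{j+1}$ maps $U_j$ into $\mathfrak{a}_j$. We claim that restriction to $U_j$ gives an exact sequence of $R$-modules
\begin{equation}
\label{eq:layers}
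0\to\Lambda_j\to\Lambda_{j+1}\to\Hom_{kG_x}(U_j/U_{j+1},\mathfrak{a}_j)\to 0.
\end{equation}
Only the surjectivity needs proof. Given $\beta$ in the last term, decompose $U/U_{j+1}$ into Jordan blocks for $\Delta$, and choose a generator of each block. The elements $\Delta^ju$, where $u$ runs over the generators of the blocks of size $j+1$, form a basis of $U_j/U_{j+1}$. For each such $u$, Lemma \ref{lem:local} provides $f_u\in\mm^{-e}$ with $\Delta^jf_u=\beta(\Delta^ju)$, and then $\Delta^{j+1}f_u=0$. Sending $u$ to $f_u$ and the smaller blocks to $0$, we get a $kP$-linear map $\varphi:U/U_{j+1}\to\mm^{-e}$ that extends $\beta$. The average $c^{-1}\sum_{h\in G_x/P}h\varphi h^{-1}$ is $kG_x$-linear and still extends $\beta$. This proves the claim.

Next, let $\mathfrak{a}_j^\psi$ be the eigenspace of $\mathfrak{a}_j$ for a character $\psi$ of $G_x/P$. The valuations of the non-zero elements of $L^P$ are the multiples of $p^n$, and $h(f)/f\equiv\theta(h)^{v(f)}\bmod\mm$ for $h\in G_x$ and $f\in L^*$. So the valuation $\lambda$ of a non-zero element of $\mathfrak{a}_j^\psi$ satisfies
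$$\lambda\ge w(j)-e,\qquad p^n\mid\lambda,\qquad\theta^\lambda=\psi.$$
Conversely, suppose $\lambda$ satisfies these conditions, and take $f\in L^P$ with $v(f)=\lambda$. Then $c^{-1}\sum_{h\in G_x/P}\psi(h)^{-1}h(f)$ lies in $\mathfrak{a}_j^\psi$ and has the same leading term as $f$. Hence the least valuation on $\mathfrak{a}_j^\psi$ is $r(j,\psi)-e$. An element $f_{j,\psi}$ of this valuation is an $R$-basis of $\mathfrak{a}_j^\psi$, because the ratio of two $\psi$-eigenvectors is $G_x$-invariant.

Choose a basis of eigenvectors in each layer $U_j/U_{j+1}$, lift it to $U_j$, and list the lifts as $u_1,\ldots,u_d$ in order of increasing $j$. Suppose $u_a$ comes from the layer $j$ and the character $\psi$. By (\ref{eq:layers}), some $\varphi_a\in\Lambda_{j+1}$ sends $u_a$ to $f_{j,\psi}$ and kills the other $u_b$ from this layer. By (\ref{eq:layers}) again, the $\varphi_a$ form an $R$-basis of $\Lambda$. We have $\varphi_a(u_b)=0$ for $b>a$, and $v(\varphi_a(u_a))=r(j,\psi)-e$. Summing over $a$ gives $\delta_x(U)-de$.
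\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:formula}$]
Let $d=\dim_kU$. The inclusion $\FF_U\subseteq U^*\otimes_k\mathcal{E}$ corresponds by adjunction to a map
$$\varepsilon:\gamma^*\FF_U\to U^*\otimes_k\OO_X(E)$$
between vector bundles of rank $d$ on $X$. Let $x$ and $z$ be as above. The completed stalk of $\mathcal{E}$ at $z$ is the direct sum of the completed stalks of $\OO_X(E)$ at the points over $z$, so it is the $kG$-module coinduced from the $kG_x$-module $\mm^{-e_x}$. By the exactness of completion and Frobenius reciprocity, projection to the summand at $x$ identifies the completed stalk of $\FF_U$ at $z$ with $\Lambda=\Hom_{kG_x}(U,\mm^{-e_x})$. The completion of $\varepsilon$ at $x$ is then the map
$$\widehat{\OO}_{X,x}\otimes_R\Lambda\to\Hom_k(U,\mm^{-e_x}),\qquad f\otimes\varphi\mapsto f\varphi.$$
In suitable bases, its matrix is $(t^{e_x}\varphi_a(u_b))$. By Proposition \ref{prop:det}, $\det(\varepsilon)$ is non-zero and vanishes to order $\delta_x(U)$ at $x$. Therefore
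$$\#G\cdot\deg(\FF_U)=\deg(\gamma^*\FF_U)=d\deg(E)-\sum_{x\in X}\delta_x(U).$$
By Proposition \ref{prop:vanish} and the Riemann-Roch theorem, $\dim_k\HH^0(Z,\FF_U)=d\,(1-g(Z))+\deg(\FF_U)$. These two equations give (\ref{eq:formula}).
\end{proof}

We now return to an arbitrary perfect field $k$.

\begin{lemma}[Auslander]
\label{lem:auslander}
If $M$ and $N$ are $kG$-modules with $\dim_k\Hom_{kG}(U,M)=\dim_k\Hom_{kG}(U,N)$ for all $kG$-modules $U$, then $M\cong N$.
\end{lemma}

\begin{proof}
We follow \cite{Bongartz1989}. If $N=0$, take $U=M$. Otherwise, let $f:N\to M^s$ be a map whose components form a basis of $\Hom_{kG}(N,M)$, and let $Q$ be its cokernel. For $V\in\{M,N\}$ there is an exact sequence
$$0\to\Hom_{kG}(Q,V)\to\Hom_{kG}(M^s,V)\to\Hom_{kG}(N,V).$$
For $V=M$, the last map is onto by the choice of $f$. The three dimensions are the same for $V=N$, so the last map is onto in that case too. Thus $f$ has a left inverse, and $N$ is a direct summand of $M^s$. By the Krull-Schmidt theorem, $M$ and $N$ have an indecomposable summand in common. Cancel it and use induction on $\dim_kN$.
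\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
By Lemma \ref{lem:auslander}, it suffices to show that the given data determine the number $\dim_k\Hom_{kG}(U,\HH^0(X,\OO_X(E)))$ for every $U$. Extending scalars to an algebraic closure $\overline{k}$ preserves this number, as well as $g(Z)$, $\deg(E)$ and the vanishing of $\HH^1(X,\OO_X(E))$. The points of $X_{\overline{k}}$ over a closed point $x$ correspond to the $k$-embeddings $\iota:k(x)\to\overline{k}$, and each has stabilizer $G_{x,0}$. Since $k$ is perfect, a uniformizer $t$ at $x$ remains a uniformizer at these points, and $G_{x,i}$ consists of the $h\in G_{x,0}$ with $\mathrm{ord}_x(h(t)-t)\ge i+1$ (see \cite[\S IV.2, Prop. 5]{Serre1968}). So the point given by $\iota$ has lower ramification groups $G_{x,i}$, fundamental character $\iota\circ\theta_x$, and coefficient $e_x$ in $E_{\overline{k}}$. Hence Theorem \ref{thm:formula} applies to $X_{\overline{k}}$ and $\overline{k}\otimes_kU$, and the right-hand side of (\ref{eq:formula}) involves only $U$ and the given data.
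\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:poly}$]
Let $\omega$ be a non-zero rational differential on $Z$, and let $K_X$ be the divisor of $\gamma^*\omega$. Multiplication by $(\gamma^*\omega)^{\otimes m}$ is a $G$-equivariant isomorphism $\OO_X(mK_X)\to\Omega_X^{\otimes m}$, and $\deg(mK_X)>2g(X)-2$. By Hilbert's formula for the different \cite[\S IV.1, Prop. 4]{Serre1968}, the coefficient of $x$ in $K_X$ is
$$\#G_{x,0}\cdot\mathrm{ord}_{\gamma(x)}(\omega)+\sum_{i\ge 0}(\#G_{x,i}-1).$$
So $m$, $g(Z)$ and the ramification data determine the degree of $mK_X$ and the residues of its coefficients. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
\label{rem:cyclic}
The hypothesis that $P_x$ is cyclic is used only in Lemma \ref{lem:local} and Proposition \ref{prop:det}. Some hypothesis is needed there: Yamamoto \cite{Yamamoto2021} showed that for $(\mathbb{Z}/p)^2$ the $\mathbf{v}$-function is not determined by the ramification filtration.
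\end{remark}


\section{An application to $p$-hypo-elementary groups}
\label{s:hypo}

In this section Assumption \ref{ass:main} is in force, and $G=P\rtimes C$, where $P=\langle\sigma\rangle$ has order $p^n$ and $C$ is cyclic of order prime to $p$. Put $\Delta=\sigma-1$. We use the following description of the indecomposable $kG$-modules from \cite[\S II.5-II.6]{Alperin1986}. For each character $\psi:G/P\to k^*$ and each $1\le b\le p^n$, there is up to isomorphism exactly one indecomposable module $U_{\psi,b}$ with socle $\psi$ and dimension $b$, and there are no others. The submodules of $U_{\psi,b}$ are the $\Delta^jU_{\psi,b}$, which have dimension $b-j$ for $0\le j\le b$.

\begin{proposition}
\label{prop:hypo}
For $0\le s<p^n$, the number of summands with socle $\psi$ and dimension greater than $s$ in a decomposition of $\HH^0(X,\OO_X(E))$ into indecomposable $kG$-modules is
\begin{equation}
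\label{eq:hypo}
\eta(\psi,s)=1-g(Z)+\frac{1}{\#G}\sum_{x\in X}\Bigl(e_x-r_x\bigl(\lfloor s/p^{n-n_x}\rfloor,\psi|_{G_x}\bigr)\Bigr).
\end{equation}
Consequently, $U_{\psi,b}$ occurs with multiplicity $\eta(\psi,b-1)-\eta(\psi,b)$, where we put $\eta(\psi,p^n)=0$.
\end{proposition}

\begin{proof}
Let $U=U_{\psi,s+1}$ and $U'=U/\mathrm{soc}(U)$, and let $V$ be indecomposable. The space $\Hom_{kG}(U,V)/\Hom_{kG}(U',V)$ embeds in $\Hom_{kG}(\mathrm{soc}(U),\mathrm{soc}(V))$, and it is non-zero exactly when $U$ embeds in $V$. So it has dimension $1$ if $V$ has socle $\psi$ and dimension greater than $s$, and dimension $0$ otherwise. The number we seek is therefore the value of (\ref{eq:formula}) at $U$ minus its value at $U'$.

The group $P_x$ is generated by $\sigma^{p^{n-n_x}}$, so $J_x^jU=\Delta^{jp^{n-n_x}}U$. Hence $\mathrm{soc}(U)=\Delta^sU$ belongs to the layer with index $j=\lfloor s/p^{n-n_x}\rfloor$. Passing from $U$ to $U'$ removes one copy of $\psi|_{G_x}$ from this layer and leaves the other layers unchanged. Thus $\delta_x(U)-\delta_x(U')=r_x(j,\psi|_{G_x})$, and (\ref{eq:hypo}) follows.
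\end{proof}

\begin{remark}
\label{rem:compare}
We rewrite Proposition \ref{prop:hypo} in the form given in \cite[Thm. 1.6]{BleherWood2023}. Let $n_I$ be the largest of the $n_x$. Then $\eta(\psi,s)$ depends on $s$ only through $j=\lfloor s/p^{n-n_I}\rfloor$, so all summands have dimension divisible by $p^{n-n_I}$. For each closed point $z\in Z$, choose $x$ over $z$ and put
$$e_{z,j}=\left\lfloor\frac{e_x-w_x(\lfloor j/p^{n_I-n_x}\rfloor)}{p^{n_x}}\right\rfloor.$$
Define $\ell_{z,j},d_z\in\{0,\ldots,c_x-1\}$ by $\ell_{z,j}\equiv e_{z,j}\bmod c_x$ and $\theta_x^{\,p^{n_x}d_z}=\psi|_{G_x}$. Let $\epsilon_{z,j}$ be $1$ if $d_z+\ell_{z,j}\ge c_x$, and $0$ otherwise. The number $r_x$ in (\ref{eq:hypo}) equals $e_x+p^{n_x}\mu$, where $\mu$ is the least integer with $\mu\ge -e_{z,j}$ and $\mu\equiv d_z\bmod c_x$. Explicitly, $\mu=\ell_{z,j}-e_{z,j}+d_z-c_x\epsilon_{z,j}$. The $\#G/\#G_x$ points over $z$ together contribute $-\mu/c_x$ to (\ref{eq:hypo}), so
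$$\eta(\psi,s)=1-g(Z)+\sum_{z\in Z}\left(\frac{e_{z,j}-\ell_{z,j}}{c_x}+\epsilon_{z,j}-\frac{d_z}{c_x}\right).$$
Let $I\le P$ be the subgroup of order $p^{n_I}$. The image of $x$ in $X/I$ has fundamental character $\theta_x^{\,p^{n_x}}$. Hence $\epsilon_{z,j}$ and $d_z/c_x$ are the two inner sums in \cite[Eq. (1.4)]{BleherWood2023}, and $\eta(\psi,s)$ is the number called $n(a,j)$ there, for the index $a$ that labels $\psi$. The last sentence of Proposition \ref{prop:hypo} then gives the multiplicities in \cite[Eq. (1.5)]{BleherWood2023}.
\end{remark}


\end{document}
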